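\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand\wt{\widetilde}
\newcommand\psh{plurisubharmonic}
\newcommand\spsh{strongly plurisubharmonic}
\def\di{\partial}
\def\dibar{\overline\partial}
\def\bs{\setminus}
\def\e{\epsilon}

\numberwithin{equation}{section}

\begin{document}
\title[Extending holomorphic mappings without critical points]
{Extending holomorphic mappings from subvarieties
without crossing critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Forstneri\v c's theorem that the convex
approximation property implies the Oka property with interpolation,
for maps from Stein manifolds and for sections of fiber bundles over them.
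Over a relatively compact set we factor the given continuous section
through a trivial vector bundle, where the required homotopy is linear.
The factorization is found by adding Euclidean variables,
after which no critical point of an exhaustion function has to be crossed.
\end{abstract}
\maketitle

\section{Introduction}
A complex manifold $Y$ has the {\em convex approximation property} (CAP)
when, for each compact convex set $Q$ in any $\C^n$, the entire maps
$\C^n\to Y$ are dense, with respect to uniform convergence on $Q$, among the
maps to $Y$ that are holomorphic near $Q$. Forstneri\v c introduced this
condition in \cite{FCAP} and deduced from it the following extension theorem
\cite{FExt}. Our purpose is to give a simpler proof.

\begin{theorem}
\label{main}
Let $X$ be a Stein manifold and $\pi\colon Z\to X$ a holomorphic fiber bundle
whose fiber $Y$ satisfies {\rm CAP}. Let $X_0\subset X$ be a closed complex
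subvariety and $K\subset X$ a compact $\cO(X)$-convex set.
Suppose that $f\colon X\to Z$ is a continuous section which is holomorphic
near $K$ and whose restriction to $X_0$ is holomorphic.
Then there is a homotopy of sections $f_t\colon X\to Z$ $(t\in[0,1])$
from $f_0=f$ to a holomorphic section $f_1$ which is fixed on $X_0$
and stays as close to $f$ on $K$ as desired.
\end{theorem}

For $K=\emptyset$ this is Theorem 1.1 of \cite{FExt}; the statement for maps
$X\to Y$ is the case $Z=X\times Y$. The result goes back to Grauert \cite{G1}
for homogeneous fibers, and to Gromov \cite{Gromov} and
Forstneri\v c and Prezelj \cite{FP} for fibers with a dominating spray.
Under the hypothesis CAP we know of two routes to it:

\begin{itemize}
\item[---] interpolation is carried through every step of an induction
over strongly pseudoconvex domains (\cite{FExt}; Chapter 5 of \cite{Fbook});
\item[---] the case $X_0=\emptyset$ is proved first \cite{FCAP}, and
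interpolation is deduced from it by an argument of Kusakabe \cite{Ku}.
\end{itemize}

Both routes have a {\em noncritical case}, in which a section is extended
across convex bumps, and a {\em critical case}, in which the topology of
the domain changes. The latter requires the normal form of a \spsh\ Morse
function, the attachment of a totally real handle, a Mergelyan theorem for
manifold-valued maps on the resulting set, and a specially constructed
\psh\ function leading back to the noncritical case.

The proof given here has no critical case and uses none of these four tools.
It needs the noncritical case only in its barest form, with no subvariety and
no homotopy. The only homotopies that occur are straight lines in a vector
space, thanks to the next result. Call a continuous map, defined on an open
set $U$ with $K\subset U\subset X$, {\em admissible} if it is holomorphic
near $K$ and its restriction to $X_0\cap U$ is holomorphic.

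\begin{theorem}
\label{factor}
In the situation of theorem \ref{main}, let $U\Subset X$ be an open set
containing $K$. There are an integer $n$, a holomorphic map
$\Phi\colon U\times\C^n\to Z$ with $\pi(\Phi(x,\cdot))=x$, and an admissible
map $u\colon U\to\C^n$ such that
$$
   f(x)=\Phi(x,u(x)),\qquad x\in U.
$$
\end{theorem}

This reduces theorem \ref{main} to the classical case $Y=\C^n$.

Here is the motivating example. A real analytic map from a Stein manifold
$X\subset\C^N$ has the form $F(x,\bar x)$, where $F(x,w)$ is holomorphic
near the set $\{w=\bar x\}$ in $X\times\C^N$. Whatever the topology of $X$,
the \spsh\ function $|w-\bar x|^2$ has no critical points off this set.
One therefore expects convex bumps alone to extend $F$, approximately,
to all $w\in\C^N$, and then $F(x,(1-t)\bar x)$ is a homotopy to a holomorphic
map. To accommodate $K$ and $X_0$ we replace $\bar x$ by $\overline{g(x)}$,
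where $g$ is a holomorphic map which is small on $K\cup X_0$
and has a large differential away from it.

What appears to be new is this elimination of the critical case by way of
theorem \ref{factor}. Several ingredients are borrowed.
Tubes around totally real submanifolds go back to Grauert \cite{G2},
and Stein neighborhoods are built by patching local distance functions
in \cite{De} and \cite{Po}. Lemma \ref{union} is a special case of
Theorem 2.1 in \cite{FExt}; its short proof uses a device of L\'arusson
\cite{La}. Recovering an exact identity from an approximating
spray, as we do at the end of \S 5, is close to Kusakabe's argument \cite{Ku}.
The content of \S 4 is known, and we include a full proof. It is the bumping
method of Henkin and Leiterer \cite{HL}, adapted to CAP in \cite{FCAP}.
We glue only the central sections of two sprays, by a contraction,
as in \S 2.2 of \cite{An}, where this form of the argument is
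attributed to \cite{OAI}.

In \S 2 we state the classical results that are used and prove two
lemmas. In \S 3 we show that an admissible section acquires
a Stein neighborhood once Euclidean variables are added to the fiber.
The noncritical case, the only place where CAP enters, is treated in \S 4.
Theorems \ref{factor} and \ref{main} are proved in \S 5 and \S 6.

\section{Classical tools and two lemmas}
Manifolds are second countable and of pure dimension (the components of
$X$ can be treated separately), and subvarieties are reduced.
Approximation is measured by a complete distance function on the target.
A map between two manifolds projecting to $M$ is said to be {\em over $M$}
if it commutes with the projections. Functions on $M$ are identified with
their pullbacks.

We use the basic theory of Stein manifolds \cite{Ho}. They are the manifolds
with a smooth \spsh\ exhaustion function, they embed properly in Euclidean
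spaces, and holomorphic vector subbundles over them have holomorphic
complements. A compact $\cO(X)$-convex set has a basis of Stein
neighborhoods. Beyond this we quote three results.

\begin{itemize}
\item[(A)] {\em The Cartan--Oka--Weil theorem} (see Chapter 2 of \cite{Fbook}).
If $u$ is an admissible $\C^m$-valued map on a neighborhood of $K\cup X_0$,
there is a holomorphic map $v\colon X\to\C^m$ which equals $u$ on $X_0$
and is as close to $u$ on $K$ as desired.
\item[(B)] {\em Siu's theorem} \cite{Si}. A closed Stein subvariety of a
complex manifold has an open Stein neighborhood.
\item[(C)] {\em Bounded solutions of $\dibar$} \cite{Ke}.
On a smoothly bounded, strongly pseudoconvex, relatively compact open set
in a Stein manifold there is a linear operator $S$, bounded for the sup norms,
such that $\dibar S\alpha=\alpha$ for every bounded smooth
$\dibar$-closed $(0,1)$-form $\alpha$.
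\end{itemize}

In (A), if $|v-u|<\e$ on $K$, then the same holds near $K\cup X_0$.
Patching $v$ there, by a cutoff function, with any smooth $\e$-approximation
of $u$ gives:

\begin{itemize}
\item[(A$'$)] A map $u$ as in (A) is a uniform limit, on its domain, of smooth
maps each of which is holomorphic near $K\cup X_0$.
\end{itemize}

The first lemma is the familiar fiberwise form of the Docquier--Grauert
retraction \cite{DG}.

\begin{lemma}
\label{retraction}
Let $p\colon T\to M$ be a holomorphic submersion with $T$ Stein, and let
$j\colon T\to\C^m$ be a proper holomorphic embedding. There are an open set
$\Omega\subset M\times\C^m$ containing $(p,j)(T)$ and a holomorphic map
$r\colon\Omega\to T$ over $M$ with the following properties:
\begin{itemize}
\item[(i)] $r(p(z),j(z))=z$ for $z\in T$;
\item[(ii)] if $V\Subset\Omega$ is open, every holomorphic map
$r'\colon V\to T$ over $M$ which is uniformly close enough to $r$ has the form
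$r'(x,\zeta)=r(x,\zeta+\gamma(x,\zeta))$, where $\gamma\colon V\to\C^m$
is holomorphic and $\sup|\gamma|\to0$ as $r'\to r$ uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
Split $T\times\C^m=dj(\ker dp)\oplus\cN$ holomorphically, and let
$P_z\colon\C^m\to\cN_z$ be the projection. The map
$\cN\ni(z,\nu)\mapsto(p(z),j(z)+\nu)$ embeds the zero section properly
and has invertible differential along it. Hence it maps a neighborhood
$\cN'$ of the zero section biholomorphically onto an open set $\Omega$.
Denote the inverse by $(r,\nu)$; then (i) holds. On $V$ the map $(r,\nu)$ has
values in a compact subset of $\cN'$, and $(r',P_{r'}\nu)$ is uniformly close
to it. Thus (ii) holds with $\gamma=j(r')+P_{r'}\nu-\zeta$.
\end{proof}

The second lemma will be used twice. It supplies as much positivity as we
wish away from $K\cup X_0$, by means of a function which
is nevertheless small along an admissible graph.

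\begin{lemma}
\label{tube}
Let $\rho$ be a smooth function on $X$, $L\subset X$ a compact set,
$G$ an open neighborhood of $K\cup X_0$, and $C,\e>0$. There are a holomorphic
map $g\colon X\to\C^N$ and an admissible map $h\colon X\to\C^N$ such that
the function
$$
   \tau(x,w)=\bigl|w-\overline{g(x)}\bigr|^2,\qquad (x,w)\in X\times\C^N,
$$
is \psh, satisfies $i\di\dibar\tau\ge C\,i\di\dibar\rho$ at all points over
$L\bs G$, and $\tau(x,h(x))\le\e$ for all $x\in X$.
\end{lemma}

\begin{proof}
For any holomorphic $g$ we have
$\tau=|w|^2-2\,{\rm Re}\sum w_lg_l+|g|^2$, so the Levi form of $\tau$ is
$|dw|^2+|dg|^2$. Given $x\in L\bs G$, (A) applied to the subvariety
$X_0\cup\{x\}$ yields $b\in\cO(X)$ with $b=0$ on $X_0$, $|b|<1$ on $K$ and
$b(x)=2$. Finitely many such functions $b_i$ satisfy $\max_i|b_i|>1$ on
$L\bs G$. Let $\iota$ be a holomorphic embedding of $X$ in a Euclidean space,
and let $g$ consist of all the $b_i^k$ and $b_i^k\iota$ for a large integer $k$.
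From $b_i^k\,d\iota=d(b_i^k\iota)-\iota\,d(b_i^k)$ we get
$$
   (1+|\iota|)\,|dg(\xi)|\ \ge\ \max_i|b_i|^k\,|d\iota(\xi)|,\qquad \xi\in TX.
$$
For large $k$ this gives the required inequality over $L\bs G$, and also
$|g|^2<\e$ on $K\cup X_0$. Set $h=0$ where $|g|^2\le\e$ and
$h=(1-\sqrt\e/|g|)\,\bar g$ elsewhere. Then $h$ is continuous,
it vanishes near $K\cup X_0$, and $|h-\bar g|^2\le\e$.
\end{proof}

\section{Stein neighborhoods of continuous sections}
In this section $f\colon X\to Z$ is an admissible section, and no hypothesis
on the fiber is needed.

\begin{lemma}
\label{union}
The set $f(K\cup X_0)$ has an open Stein neighborhood in $Z$.
\end{lemma}

\begin{proof}
Let $G$ be a Stein neighborhood of $K$ on which $f$ is holomorphic,
and $\phi\colon G\to\C^l$ a proper holomorphic map. Its graph $\Gamma$
is closed in $X\times\C^l$, so $\Sigma=\Gamma\cup(X_0\times\C^l)$ is a closed
subvariety of $X\times\C^l$. The section $(x,w)\mapsto(f(x),w)$ of
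$Z\times\C^l\to X\times\C^l$ is holomorphic on $\Sigma$, because it is so
in a full neighborhood of $\Gamma$ and on $X_0\times\C^l$.
The image of $\Sigma$ is therefore a closed Stein subvariety of
$Z\times\C^l$, and by (B) it has a Stein neighborhood $T'$.
If a holomorphic map $\phi'\colon X\to\C^l$ is close enough to $\phi$ on $K$,
the open set
$$
    \{z\in Z\colon (z,\phi'(\pi(z)))\in T'\}
$$
contains $f(K)$; it contains $f(X_0)$ for any $\phi'$. It is Stein, being
biholomorphic to a closed submanifold of $T'$.
\end{proof}

\begin{proposition}
\label{Stein}
Let $\rho$ be a smooth \spsh\ exhaustion function on $X$, and let
$X'=\{\rho<c\}$ contain $K$. There is an admissible map $h\colon X\to\C^N$
such that $(f,h)(X')$ has an open Stein neighborhood in
$\pi^{-1}(X')\times\C^N$.
\end{proposition}

\begin{proof}
Put $L=\{\rho\le c\}$. Cover $f(L)$ by the Stein neighborhood $T_0$ of
$f(K\cup X_0)$ from lemma \ref{union} and by coordinate balls
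$T_1,\ldots,T_k\subset Z$, and choose holomorphic embeddings
$j_i\colon T_i\to\C^m$. Choose smooth functions $\chi_i\ge0$ on $X$, with
compact support in $f^{-1}(T_i)$, such that $\sum\chi_i=1$ on $L$ and
$\chi_1,\ldots,\chi_k$ vanish near $K\cup X_0$.
For continuous maps $u_i\colon f^{-1}(T_i)\to\C^m$ set
$$
   \delta(z)=\sum_{i=0}^k\chi_i(x)\,|j_i(z)-u_i(x)|^2,\qquad x=\pi(z).
$$
This function is defined on the open set $W_0\supset f(L)$ consisting of those
$z$ which lie in $T_i$ whenever $\pi(z)\in{\rm supp}\,\chi_i$.
Fix an open set $W$ with $f(L)\subset W\Subset W_0$.

If $u_i=j_i\circ f$, the zero set of $\delta$ over $L$ is exactly $f(L)$.
Hence for some $\e>0$
\begin{equation}
\label{delta}
   \delta<\e\ \text{ on } f(L),\qquad
   \delta>2\e\ \text{ on } bW\cap\pi^{-1}(L).
\end{equation}
Replace the $u_i$ by smooth approximations for which (\ref{delta}) still holds.
By (A$'$) we can take $u_0$ holomorphic on a neighborhood $G$ of $K\cup X_0$,
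and we shrink $G$ so that $\chi_1,\ldots,\chi_k$ vanish on it.
Then $\delta=|j_0-u_0|^2$ is \psh\ over $G\cap X'$. Moreover, the restriction of
$\delta$ to each fiber over $L$ is \spsh. By compactness there is a $C>0$
such that $\delta+C\rho$ has positive definite Levi form on
$\overline W\cap\pi^{-1}(L)$.

Take $\tau$ and $h$ from lemma \ref{tube}. Then $\psi=\delta+\tau$ is \psh\ on
$(W\cap\pi^{-1}(X'))\times\C^N$. Let $T$ be the subset of this manifold on which
$\psi<2\e$. By (\ref{delta}) it contains $(f,h)(X')$. It is relatively compact
in $W_0\times\C^N$, and by (\ref{delta}) again, each of its boundary points
satisfies $\psi=2\e$ or $\rho=c$. Therefore
$$
   \delta+C\rho+|w|^2+\frac1{2\e-\psi}+\frac1{c-\rho}
$$
is a \spsh\ exhaustion function on $T$, and $T$ is Stein.
\end{proof}

\section{A Runge theorem in the absence of critical points}
Let $M$ be a Stein manifold and $E\to M$ a holomorphic fiber bundle whose fiber
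satisfies CAP.

\begin{proposition}
\label{Runge}
Let $\Psi$ be a smooth \spsh\ exhaustion function on $M$ without critical
points in $\{\Psi\ge0\}$. Every section of $E$ which is holomorphic near
$\{\Psi\le0\}$ is a uniform limit on this set of holomorphic sections over $M$.
\end{proposition}

For compact sets $A\subset A'$ in $M$ write $A\prec A'$ if every section
holomorphic near $A$ is a uniform limit on $A$ of sections holomorphic near
$A'$. This relation is transitive. For a ball $B$ in a holomorphic chart,
$2B$ denotes the concentric ball of twice the radius; its closure
is assumed to lie in the chart.

\begin{lemma}
\label{bump}
Let $\psi'\le\psi$ be smooth \spsh\ exhaustion functions on $M$ which agree
outside a coordinate ball $B$. If $\psi$ is convex on $2\overline B$ and
$E$ is trivial near $2\overline B$, then $\{\psi\le0\}\prec\{\psi'\le0\}$.
\end{lemma}

\begin{proof}
Let $F$ be a holomorphic section near $\{\psi\le0\}$. Choose a regular value
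$\eta>0$ of $\psi'$ such that $F$ is holomorphic on the Stein manifold
$M'=\{\psi<2\eta\}$. Set
$$
  D=\{\psi'<\eta\},\quad D_1=D\bs\overline B,\quad D_2=D\cap2B,\quad
  Q=\{\psi\le\eta\}\cap2\overline B .
$$
Then $D=D_1\cup D_2$ and $D_1\subset\{\psi<\eta\}$. The set $Q$ is compact and
convex, and it contains $D_{12}=D_1\cap D_2$.

Let $\chi$ be a smooth function with compact support in $2B$ which equals $1$
near $\overline B$. For a bounded holomorphic function $b$ on $D_{12}$ put
$$
   R_1b=\chi b-S(b\,\dibar\chi)\ \text{ on } D_1,\qquad
   R_2b=(\chi-1)b-S(b\,\dibar\chi)\ \text{ on } D_2,
$$
where the products are extended by zero and $S$ is given by (C) on $D$.
These functions are holomorphic, and $R_1b-R_2b=b$ on $D_{12}$.
The linear operators $R_1,R_2$ are bounded for the sup norms; we apply them
componentwise to vector valued maps.

By (B), $F(M')$ has a Stein neighborhood $T$ in $E|_{M'}$.
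Apply lemma \ref{retraction} to $T\to M'$ and set
$$
   s(x,\zeta)=r\bigl(x,j(F(x))+\zeta\bigr),\qquad\text{so that }s(x,0)=F(x).
$$
For some $a>0$ this map is holomorphic near
$\{\psi\le\eta\}\times\{|\zeta|\le2a\}$. By CAP it can be approximated,
uniformly on the convex set $Q\times\{|\zeta|\le2a\}$, by a map $s'$ into $E$,
over $M$, which is holomorphic near $2\overline B\times\C^m$.
Lemma \ref{retraction} (ii) gives
$$
   s'(x,\zeta)=s(x,\zeta+\gamma(x,\zeta)),\qquad x\in D_{12},\ |\zeta|<2a,
$$
with $\gamma$ holomorphic and $\|\gamma\|=\sup|\gamma|$ as small as we wish.

Let $C>0$ bound the norms of $R_1$ and $R_2$; it does not depend on $s'$.
On the ball $\|b\|\le a/C$ in the Banach space of bounded holomorphic maps
$D_{12}\to\C^m$, consider the map $b\mapsto\gamma(\cdot,R_2b)$.
Its values have norm at most $\|\gamma\|$, and by the Cauchy estimates its
Lipschitz constant is at most $C\|\gamma\|/a$.
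If $\|\gamma\|<a/C$, it has a fixed point $b$, and $\|b\|\le\|\gamma\|$.
Then $R_1b=R_2b+\gamma(\cdot,R_2b)$, so the sections
$$
   s(x,R_1b(x))\quad(x\in D_1),\qquad s'(x,R_2b(x))\quad(x\in D_2)
$$
agree on $D_{12}$. They define a holomorphic section on $D\supset\{\psi'\le0\}$.
Since $\|R_ib\|\le C\|\gamma\|$ and $D_2\cap\{\psi\le0\}\subset Q$, this
section tends to $F$ uniformly on $\{\psi\le0\}$ as $s'\to s$.
\end{proof}

\begin{proof}[Proof of proposition \ref{Runge}]
Write $M_t=\{\Psi\le t\}$ and fix $c\ge0$. In coordinates centered at a point
of $\{\Psi=c\}$ we have $\Psi=c+{\rm Re}\,q+H+o(|x|^2)$, where $H$ is a positive
definite Hermitian form and $q$ is a holomorphic polynomial with $q(0)=0$ and
$dq_0\ne0$. Taking $q$ as one of the coordinates makes the real Hessian of
$\Psi$ positive definite at that point (Narasimhan's lemma).
We can thus cover $\{\Psi=c\}$ by coordinate balls $B_1,\ldots,B_k$
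such that, near each $2\overline B_i$, the real Hessian of $\Psi$ is positive
definite and $E$ is trivial. Choose smooth functions $\chi_i\ge0$ with compact
support in $B_i$ whose sum is at most $1$ and equals $1$ near $\{\Psi=c\}$.
If $t<t'$ are close enough to $c$, the functions
$$
   \psi_i=\Psi-t-(t'-t)(\chi_1+\cdots+\chi_i),\qquad i=0,\ldots,k,
$$
are \spsh\ exhaustions, convex on every $2\overline B_l$, and satisfy
$\{\psi_0\le0\}=M_t$ and $\{\psi_k\le0\}=M_{t'}$. Applying lemma \ref{bump}
$k$ times gives $M_t\prec M_{t'}$.

By compactness of $[n,n+1]$ it follows that $M_n\prec M_{n+1}$ for all integers
$n\ge0$. Successive approximations with small summable errors
converge to the required section over $M$.
\end{proof}

\section{Proof of theorem \ref{factor}}

\textit{Step 1: A factorization with $\Phi$ defined near a graph.}
Apply proposition \ref{Stein} with $X'\supset\overline U$. The fiber
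$Y\times\C^N$ satisfies CAP, and a factorization of $(f,h)$ projects to one of
$f$. Replacing $X$, $Z$, $f$ by $X'$, $\pi^{-1}(X')\times\C^N$, $(f,h)$, we may
therefore assume that $f(X)$ has an open Stein neighborhood $T\subset Z$.
Let $j\colon T\to\C^m$ and $r\colon\Omega\to T$ be as in lemma
\ref{retraction} for the submersion $\pi\colon T\to X$.
The map $u_0=j\circ f$ is admissible, $\Omega\subset X\times\C^m$ is a
neighborhood of its graph, and $f(x)=r(x,u_0(x))$.

\textit{Step 2: An exhaustion function whose critical points lie over $\Omega$.}
Let $\rho$ be a smooth \spsh\ exhaustion function on $X$. Its regular values
form a dense open set, so there are $c'<c$ such that $\rho<c'$ on $\overline U$
and $[c',c]$ contains no critical value. Put $L=\{\rho\le c\}$, and choose
$\eta>0$ such that $\Omega$ contains all $(x,\zeta)$ with $x\in L$ and
$|\zeta-u_0(x)|\le2\eta$. Set
$$
   \lambda=\kappa\Bigl(\frac1{c-\rho}-\frac1{c-c'}\Bigr),\qquad
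   \sigma(\zeta)=\sqrt{1+|\zeta|^2}-1 .
$$
For $\kappa>0$ the function $\lambda$ is a \spsh\ exhaustion of $\{\rho<c\}$,
and it is negative on $\overline U$ and at all of its critical points.
Fix $\kappa$ so small that
\begin{equation}
\label{thin}
   \lambda(x)+\sigma(\zeta)>0\qquad
   \text{whenever }\rho(x)<c\text{ and }|\zeta|\ge\eta,
\end{equation}
and then fix $\e>0$ such that $\lambda<-2\e$ on $\overline U$.
By (A$'$) there is a smooth map $\wt u\colon X\to\C^m$, holomorphic on a
neighborhood $G$ of $K\cup X_0$, such that $|u_0-\wt u|<\eta$ and
$\sigma(u_0-\wt u)<\e$.

The function $\sigma$ has positive definite real Hessian, and $|d\sigma|\le1$.
On any holomorphic disc in $X\times\C^m$ the chain rule therefore gives
$$
   \Delta\bigl(\sigma(\zeta-\wt u(x))\bigr)\ \ge\
   d\sigma\bigl(\Delta(\zeta-\wt u(x))\bigr)\ \ge\ -\bigl|\Delta(\wt u(x))\bigr|,
$$
where $\Delta$ is the Laplacian of the disc. Hence the Levi form of
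$\sigma(\zeta-\wt u(x))$ is nonnegative over $G$, and over $L$ it is bounded below
by $-C\,i\di\dibar\rho$ for a constant $C>0$ independent of $\zeta$.
Take $g$, $h$, $\tau$ from lemma \ref{tube} for these $L$, $G$, $C$, $\e$, and define
$$
   \Psi(x,\zeta,w)=\lambda(x)+\sigma(\zeta-\wt u(x))+\tau(x,w)
   \quad\text{on } M=\{\rho<c\}\times\C^m\times\C^N .
$$
This function has the following properties.

\begin{itemize}
\item[(a)] {\em $\Psi$ is a \spsh\ exhaustion function on $M$.}
The sum of the last two terms is \psh, and its Levi form is positive on nonzero
vectors tangent to $\C^m\times\C^N$. The Levi form of $\lambda$ is positive on all
other nonzero vectors. A bound on $\Psi$ confines first $x$, and then
$\zeta$ and $w$, to compact sets.

\item[(b)] {\em $\Psi$ has no critical points in $\{\Psi\ge0\}$.}
The derivatives in $\zeta$ and $w$ vanish only where $\zeta=\wt u(x)$ and
$w=\overline{g(x)}$. There the last two terms vanish together with their
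differentials. At a critical point we thus have $d\lambda=0$, and so
$\Psi=\lambda<0$.

\item[(c)] {\em $\{\Psi\le0\}\subset\Omega\times\C^N$.}
By (\ref{thin}), $\Psi\le0$ implies $|\zeta-\wt u(x)|<\eta$, and hence
$|\zeta-u_0(x)|<2\eta$.

\item[(d)] {\em $\Psi(x,u_0(x),h(x))<0$ for $x\in\overline U$.}
The first term is less than $-2\e$, and each of the other two is at most $\e$.
\end{itemize}

\textit{Step 3: Approximation and correction.}
Maps $M\to Z$ over $X$ are the sections of the pullback of $Z$ to $M$.
By (c), the map $(x,\zeta,w)\mapsto r(x,\zeta)$ is a holomorphic section of this
bundle near $\{\Psi\le0\}$. By (a), (b) and proposition \ref{Runge}, it can be
approximated uniformly on $\{\Psi\le0\}$ by a holomorphic map
$\Phi\colon M\to Z$ over $X$.

Define $e(z,w)=(\pi(z),j(z),w)$ on $T\times\C^N$. By (d), the open set
$V=e^{-1}(\{\Psi<0\})$ contains the compact set $\Gamma=(f,h)(\overline U)$.
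Neither set depends on $\Phi$. Since $r(\pi(z),j(z))=z$, the holomorphic map
$$
   \theta\colon V\to Z\times\C^N,\qquad \theta(z,w)=\bigl(\Phi(e(z,w)),w\bigr),
$$
is uniformly close to the inclusion. By the Cauchy estimates it is
$\mathcal C^1$-close to it on a compact neighborhood of $\Gamma$.
If the approximation is good enough, $\theta$ therefore maps an open subset of $V$
biholomorphically onto a neighborhood of $\Gamma$. As $\theta$ and $e$ are maps
over $X$, the formula
$$
   (x,u(x))=e\circ\theta^{-1}(f(x),h(x)),\qquad x\in U,
$$
defines a map $u\colon U\to\C^{m+N}$. It is admissible, being the composition of
the admissible map $(f,h)$ with a holomorphic map. By the definition of $\theta$
we have $\Phi(x,u(x))=f(x)$. \qed

\section{Proof of theorem \ref{main}}
Let $K'\supset K$ be a compact $\cO(X)$-convex set. Choose a Stein open set
$U\Subset X$ containing $K'$, and write $f(x)=\Phi(x,u(x))$ on $U$ by theorem
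\ref{factor}. The set $K$ is $\cO(U)$-convex, so (A) gives a holomorphic map
$v\colon U\to\C^n$ which equals $u$ on $X_0\cap U$ and approximates $u$ on $K$.
Let $\chi\colon U\to[0,1]$ be a continuous function with compact support which
equals $1$ near $K'$. The sections
$$
   x\longmapsto\Phi\bigl(x,\,u(x)+t\chi(x)(v(x)-u(x))\bigr),\qquad t\in[0,1],
$$
extended by $f$ outside $U$, form a homotopy which starts at $f$, is fixed on
$X_0$, and is as close to $f$ on $K$ as we wish. Its final section is holomorphic
near $K'$, so it satisfies the hypotheses of the theorem with $K'$ in place of $K$.

Now fix $\e>0$ and exhaust $X$ by compact $\cO(X)$-convex sets $K_k$ with $K_0=K$
and $K_k\subset{\rm Int}\,K_{k+1}$. Apply the construction successively to the
pairs $(K_k,K_{k+1})$. Run the $k$-th homotopy during the time interval
$[1-2^{-k},1-2^{-k-1}]$, and choose it to stay within $2^{-k-1}\e$ of its initial
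section on $K_k$. The resulting sections $f_t$ $(0\le t<1)$ converge uniformly on
compact sets, as $t\to1$, to a holomorphic section $f_1$. The homotopy $f_t$
$(t\in[0,1])$ is fixed on $X_0$ and stays within $\e$ of $f$ on $K$. \qed

\smallskip
\noindent\textbf{A concluding remark.}
The price of the added variables is that CAP is applied in large dimensions.
This costs nothing in theorem \ref{main}, but the argument does not yield the
refinement, mentioned in \S 4 of \cite{FExt}, in which CAP is assumed only up to
dimension $\dim X+\dim Y$. We have not considered the parametric
versions discussed in \S 6 of that paper.

\begin{thebibliography}{99}

\bibitem{An}
S.\ An, Y.-H.\ Du, B.\ Guo, P.-C.\ Wang and S.-Y.\ Xie,
\textit{A local approximation characterization of Oka manifolds},
preprint (2026), arXiv:2610.10475.

\bibitem{De}
J.-P.\ Demailly, \textit{Cohomology of $q$-convex spaces in top degrees},
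Math.\ Z.\ \textbf{204} (1990), 283--295.

\bibitem{DG}
F.\ Docquier and H.\ Grauert, \textit{Levisches Problem und Rungescher Satz
f\"ur Teilgebiete Steinscher Mannigfaltigkeiten},
Math.\ Ann.\ \textbf{140} (1960), 94--123.

\bibitem{FExt}
F.\ Forstneri\v c, \textit{Extending holomorphic mappings from subvarieties in
Stein manifolds}, Ann.\ Inst.\ Fourier \textbf{55} (2005), 733--751;
arXiv:math/0411048.

\bibitem{FCAP}
F.\ Forstneri\v c, \textit{Runge approximation on convex sets implies the Oka
property}, Ann.\ of Math.\ (2) \textbf{163} (2006), 689--707.

\bibitem{Fbook}
F.\ Forstneri\v c, \textit{Stein manifolds and holomorphic mappings},
2nd ed., Springer, Cham, 2017.

\bibitem{FP}
F.\ Forstneri\v c and J.\ Prezelj, \textit{Extending holomorphic sections from
complex subvarieties}, Math.\ Z.\ \textbf{236} (2001), 43--68.

\bibitem{G1}
H.\ Grauert, \textit{Analytische Faserungen \"uber holomorph-vollst\"andigen
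R\"aumen}, Math.\ Ann.\ \textbf{135} (1958), 263--273.

\bibitem{G2}
H.\ Grauert, \textit{On Levi's problem and the imbedding of real-analytic
manifolds}, Ann.\ of Math.\ (2) \textbf{68} (1958), 460--472.

\bibitem{Gromov}
M.\ Gromov, \textit{Oka's principle for holomorphic sections of elliptic bundles},
J.\ Amer.\ Math.\ Soc.\ \textbf{2} (1989), 851--897.

\bibitem{HL}
G.\ Henkin and J.\ Leiterer, \textit{The Oka-Grauert principle without induction
over the base dimension}, Math.\ Ann.\ \textbf{311} (1998), 71--93.

\bibitem{Ho}
L.\ H\"ormander, \textit{An introduction to complex analysis in several variables},
3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{Ke}
N.\ Kerzman, \textit{H\"older and $L^p$ estimates for solutions of $\dibar u=f$ in
strongly pseudoconvex domains}, Comm.\ Pure Appl.\ Math.\ \textbf{24} (1971),
301--379.

\bibitem{Ku}
Y.\ Kusakabe, \textit{An implicit function theorem for sprays and applications to
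Oka theory}, Internat.\ J.\ Math.\ \textbf{31} (2020); arXiv:2004.12397.

\bibitem{La}
F.\ L\'arusson, \textit{Mapping cylinders and the Oka principle},
Indiana Univ.\ Math.\ J.\ \textbf{54} (2005), 1145--1159.

\bibitem{OAI}
OpenAI, \textit{Every complex K3 surface is Oka}, preprint (2026),
github.com/openai/math.

\bibitem{Po}
E.\ A.\ Poletsky, \textit{Stein neighborhoods of graphs of holomorphic mappings},
J.\ Reine Angew.\ Math.\ \textbf{684} (2013), 187--198.

\bibitem{Si}
Y.-T.\ Siu, \textit{Every Stein subvariety admits a Stein neighborhood},
Invent.\ Math.\ \textbf{38} (1976), 89--100.

\end{thebibliography}
\end{document}
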